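\documentclass[a4paper,parskip,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\calS{\mathcal{S}}
\def\calN{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The exact complexity of kink-antikink dynamics in scalar excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Greenberg-Hastings cellular automata generate exponentially many space-time patterns through travelling and colliding pulses. We count the patterns generated by their simplest PDE counterpart, the $\theta$-equation on the line. Let $N(T)$ be the number of solutions that can be told apart in a bounded window up to time $T$, where all initial data with a given Lipschitz constant are admitted. We prove that $\log N(T)\sim c\mu\,T\log\log T/\log T$, where $c$ is the speed of a kink and $\mu$ is the decay rate of its wake. The constant does not depend on the window, the resolution or the Lipschitz bound. We also find the sharp logarithmic separation above which every infinite sequence of kink-antikink collisions occurs in the PDE. The proof shows that arbitrary data organise into kinks and antikinks. It then combines a one-sided bound on their distances with a dissipation identity for the local wave train speed.
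\end{abstract}

\section{Introduction}

An excitable medium stays at rest until a large enough stimulus sends it once around an excitation loop, which then travels as a pulse. An observer at a fixed place records a list of firing times. A basic measure of the complexity of the medium is the number of different records of length $T$ that it can produce.

For the one-dimensional Greenberg-Hastings cellular automata (GHCA) this number grows exponentially. Pulses keep their distances until they annihilate in pairs, and the resulting topological entropy has been computed in \cite{DS,KRU}. The simplest PDE with the same wave phenomena is the $\theta$-equation \cite{ER}
\begin{equation}\label{pde}
u_t=u_{xx}+f(u),\qquad x\in\R,\ t>0,
\end{equation}
for a phase $\theta=2\pi u$. Here $f$ is $1$-periodic with one stable and one unstable zero, for instance $2\pi f(u)=\cos(2\pi u+\Theta_0)+f_0$ with $0<f_0<1$. Its pulses are fronts between consecutive integers, called kinks and antikinks.

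Pauthier, Rademacher and Ulbrich \cite{PRU} compared \eqref{pde} with the GHCA. They described how finitely many kinks drift apart and how periodic kink sequences become equidistant, and concluded that diffusion destroys information stored in the distances. They left two problems open \cite[\S5.2, \S6]{PRU}: to quantify the complexity that remains, and to decide which collision sequences of the automaton can be realised in the PDE.

The existing theory does not reach these problems. Terrace theory \cite{FM,DGM,Pol} concerns finitely many fronts. Weak interaction theory admits infinitely many structures \cite{ZM}, but excludes collisions and small distances. Collet and Eckmann \cite{CE} bound the entropy per unit time and volume of parabolic equations, which gives exponential upper bounds. Formally gradient systems with a potential bounded from below relax to equilibria on average \cite{GS}, and their spatio-temporal entropy vanishes \cite{Zel}. However, the potential of \eqref{pde} is unbounded, and the medium can fire forever. Slijep\v{c}evi\'c \cite{Sli} describes the space-time invariant measures of scalar equations for bounded solutions under a non-degeneracy condition, which gives no growth rate.

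Our main result is that the number $N(T)$ of records of \eqref{pde} satisfies
\[
\log N(T)\sim c\mu\,\frac{T\log\log T}{\log T},
\]
where $c$ is the kink speed and $e^{-\mu|x|}$ is the decay behind a kink. No monotonicity, boundedness or separation is assumed for the initial data. The growth is thus subexponential, as \cite{PRU} expected, but it exceeds $\exp(T^\gamma)$ for every $\gamma<1$. Our second result is that every collision sequence with separations above $(1+\delta)\mu^{-1}\log t$ at time $t$ is realised, and that the constant $\mu^{-1}$ cannot be lowered.

The formula has a simple interpretation. Kinks at distance $D$ interact at the rate $e^{-\mu D}$, so they remember their positions up to time $T$ if $D\geq\mu^{-1}\log T$. Then $c\mu T/\log T$ kinks reach the observer, each with about $\log T$ possible positions. The work lies in showing that no other kind of solution does better. Unstable patterns must be excluded, and denser kink trains must be shown to carry negligible information, even when they are mixed with sparse trains and collisions.

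In \S\ref{s:setting} we state the results and collect comparison tools. Section~\ref{s:sparse} treats well separated kinks and gives the lower bound. General data are analysed in \S\ref{s:general} and counted in \S\ref{s:count}. We close with a discussion in \S\ref{s:disc}. Two technical proofs are placed in the appendices.

\section{Kinks, antikinks and their superpositions}\label{s:setting}

Let $F(v)=\int_0^vf$. We assume that $f$ is smooth and $1$-periodic and that, for some $\alpha\in(0,1)$,
\begin{equation}\label{hyp}
f<0\text{ on }(0,\alpha),\qquad f>0\text{ on }(\alpha,1),\qquad f'(0)<0,\qquad F(1)>0.
\end{equation}
We write $\|v\|=\operatorname{dist}(v,\Z)$ and $\calN[w]=w_t-w_{xx}-f(w)$. We fix $\omega>0$ and $\eta_0\in(0,\frac18)$ such that $f'(v)\leq-2\omega$ for $\|v\|\leq2\eta_0$. The letters $C,\kappa$ denote positive constants that depend neither on $T$ nor on the solution.

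The \emph{kink} is the travelling wave $\varphi(x-ct)$ with $\varphi(-\infty)=1$, $\varphi(0)=\frac12$ and $\varphi(\infty)=0$. Its reflection is the \emph{antikink}. It is classical \cite{FM} that $c>0$ and
\[
\kappa\|\varphi(z)\|\leq-\varphi'(z)\leq Ce^{-\mu|z|},\qquad \mu:=\tfrac12\big(-c+\sqrt{c^2-4f'(0)}\big).
\]

A single collision is described by an entire solution $0<\Psi<1$ with $\Psi_t>0$, see \cite{Yag,CG,GM}. For $t\ll0$ it lies below the supersolution $\varphi(x-\xi)+\varphi(-x-\xi)$, where $\xi'=c+Ce^{\mu\xi}$ and $\xi-ct\to0$ as $t\to-\infty$. For all $t$ it lies above the subsolution $\varphi(-\zeta)$, where $\zeta=ct+|x|$. Hence $\Psi$ passes from $0$ to $1$ as $\zeta$ runs through $\R$, and
\[
\|\Psi\|+\Psi_t\leq Ce^{-\mu|\zeta|}.
\]
Moreover, $\Psi_t$ has a positive lower bound where $\zeta$ is bounded. Otherwise the strong maximum principle would give a positive limit of translates that is stationary in the past and tends to $0$ as $t\to-\infty$.

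\subsection{Complexity and collision sequences}

Let $\calS=\calS(K_0)$ be the set of solutions of \eqref{pde} whose initial data have Lipschitz constant at most $K_0$, normalised by $0\leq u(0,0)<1$. Let $N(T)$ be the largest size of a subset of $\calS$ in which any two distinct elements satisfy
\[
\max_{|x|\leq L,\ 0\leq t\leq T}\|u(x,t)-\tilde u(x,t)\|>\eps .
\]
This is the Bowen-Dinaburg count for circle-valued solutions in the locally uniform topology. It corresponds to the count of space-time windows in \cite{DS,KRU}.

\begin{theorem}\label{t:main}
Assume \eqref{hyp}. For all $K_0>0$, $L\geq0$ and $\eps\in(0,\frac12)$,
\[
\lim_{T\to\infty}\frac{\log T}{T\log\log T}\,\log N(T)=c\mu .
\]
\end{theorem}

Next consider collision positions $p_n$ and times $s_n\uparrow\infty$, and set
\[
D_n=c(s_{n+1}-s_n)-|p_{n+1}-p_n|,\qquad W(x,t)=\sum_n\Psi(x-p_n,t-s_n).
\]
Pulses that move rigidly with speed $c$, as in the GHCA, can realise the sequence once $D_n$ exceeds the pulse width. In the PDE this constant is replaced by a logarithm.

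\begin{theorem}\label{t:coll}
(a) Let $\liminf D_n/\log s_n>1/\mu$ and $\eps>0$. Then some solution with Lipschitz initial data satisfies $|u-W|\leq\eps$ for all $x\in\R$ and all large $t$.

(b) Let $0<\gamma<\gamma'<1/\mu$, $s_1=1$ and $p_n=0$. Choose the $D_n$ independently and uniformly in $[\gamma\log(n+1),\gamma'\log(n+1)]$, so that $\log s_n\sim\log n$. Then almost surely no solution with Lipschitz initial data satisfies $|u(0,t)-W(0,t)|\leq\frac1{10}$ for all large $t$.
\end{theorem}

\subsection{Comparison tools}

For $u\in\calS$ the comparison principle gives $|u(x+h,t)-u(x,t)|\leq1$ when $|h|\leq1/K_0$. By parabolic regularity there is $K\geq1$ with $|u_x|\leq K$ for $t\geq0$. Also, $\calS$ is uniformly equicontinuous, and all derivatives are uniformly bounded for $t\geq1$.

Let $u$ be a subsolution and $\tilde u$ a supersolution for $|x|\leq y$, with $u\leq\tilde u$ at $t=0$ and $u-\tilde u\leq M$ at $x=\pm y$. Comparison for the linear equation of the difference gives
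\begin{equation}\label{speed}
u-\tilde u\leq 2Me^{Ct-y}\cosh x ,
\end{equation}
where $C$ depends only on $f$. The next lemma is a form of the construction of Fife and McLeod \cite{FM}.

\begin{lemma}\label{l:FM}
Let $w_t\geq\kappa_1>0$ wherever $\|w\|\geq\eta_0$, and put $B=(\max f'+\omega)/\kappa_1$. Let
\[
w^\pm(x,t)=w(x,t\pm\vartheta(t))\pm q(x,t),\qquad 0\leq q\leq\eta_0 .
\]
With all terms in $w$ evaluated at $(x,t\pm\vartheta)$, suppose that
\[
q_t-q_{xx}+\omega q\geq|\calN[w]|,\qquad \vartheta'\geq Bq\ \text{ where }\|w\|\geq\eta_0,\qquad \vartheta'w_t\geq-\omega q\ \text{ elsewhere}.
\]
Then $w^+$ is a supersolution and $w^-$ is a subsolution, respectively.
\end{lemma}

\begin{proof}
We have $\pm\calN[w^\pm]=\pm\calN[w]+q_t-q_{xx}+\vartheta'w_t-f'(v)q$ for some $v$ with $|v-w|\leq q$. In both cases the last two terms add up to at least $\omega q$.
\end{proof}

\begin{lemma}\label{l:sum}
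Let $w=\sum_{n\geq1}w_n$ be a finite or infinite sum, either of kinks $\varphi(-\zeta_n)$ with $\zeta_n=ct+x_n-x$, or of collisions $\Psi(x-p_n,t-s_n)$ with $\zeta_n=c(t-s_n)+|x-p_n|$. Suppose $\zeta_n-\zeta_{n+1}\geq D\geq1$. Then $0<w_t\leq C$, $w_t\geq\kappa_1$ where $\|w\|\geq\eta_0$, and
\begin{equation}\label{res}
|\calN[w]|\leq C\sum_{n<k}e^{-\mu(|\zeta_n|+|\zeta_k|)}\leq Ce^{-\mu D},
\end{equation}
with constants that depend only on $f$.
\end{lemma}

\begin{proof}
If $\|w\|\geq\eta_0$, then some $|\zeta_n|\leq C$. This and the exponential tails give the bounds on $w_t$. The first inequality in \eqref{res} follows from $|f(a+b)-f(a)-f(b)|\leq C\|a\|\|b\|$. For the second, arrange the $|\zeta_n|$ as $r_1\leq r_2\leq\dots$ and note that $r_1+r_2\geq D$ and $r_{k+2}\geq r_k+D$.
\end{proof}

\subsection{Wave trains}

A decreasing travelling wave $\psi(x-st)$ has slope $\psi'=-p(\psi)$, where
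\begin{equation}\label{ode}
pp'=sp-f(v).
\end{equation}
For $0<s<c$ there is a unique positive $1$-periodic solution $P_s$, and it depends smoothly on $s$. It describes a train of equidistant kinks with distance $d(s)=\int_0^1dv/P_s$. One has $\min P_s\to\infty$ as $s\to0$ and $d(s)\to\infty$ as $s\to c$. These facts are familiar from the damped pendulum with constant torque, cf.\ \cite{ER}. We fix $\underline s$ with $P_{\underline s}>K$, so that $d(\underline s)<1$.

\begin{lemma}\label{l:train}
Let $\underline s\leq s<c$, $d=d(s)$ and $G_s=-\partial_s\log P_s$. Then
\[
e^{-Cd}\leq P_s\leq C,\qquad e^{-Cd}\leq G_s\leq e^{Cd},\qquad c-s\geq\kappa e^{-\mu d}.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{a:train}, where we also recall why the preceding facts hold.
\end{proof}

\section{Well separated kinks and antikinks}\label{s:sparse}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}]
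Fix $0<\eta<\min\{\eta_0/2,(\frac12-\eps)/3\}$. Let $D=\mu^{-1}\log T$ and
\[
n=\lfloor cT/(D+D/\log D)\rfloor-1 .
\]
Choose $0=x_0>x_1>\dots>x_n$ so that each distance $x_{i-1}-x_i$ lies in $[D,D+D/\log D]$ and is a multiple of a large constant $A_0$. The logarithm of the number of choices is
\[
(1+o(1))\,n\log D=(c\mu+o(1))\,T\log\log T/\log T.
\]

Let $u(x,0)=\sum_{i=1}^n\chi(x-x_i)$ with $\chi(z)=\min\{1,\max\{0,-K_0z\}\}$, and let $w=\sum_{i=1}^n\varphi(x-ct-x_i)$. By the exponential tails of $\varphi$, there is a constant $\vartheta_0$ with
\[
w(\cdot,-\vartheta_0)-\eta\leq u(\cdot,0)\leq w(\cdot,\vartheta_0)+\eta .
\]
We apply Lemmas~\ref{l:FM} and~\ref{l:sum} with $q=\eta e^{-\omega t}+C/T$ and $\vartheta=\vartheta_0+B\int_0^tq$. This yields
\[
w(x,t-C)-2\eta\leq u(x,t)\leq w(x,t+C)+2\eta\qquad(0\leq t\leq T),
\]
with $C$ independent of $A_0$.

Given two different choices, some $x_i$ of the first has distance at least $A_0$ from all points of the second. At some time within $C$ of $|x_i|/c$ the first solution has $\|u(0,t)\|=\frac12$. At that time the second has $\|\tilde u(0,t)\|\leq3\eta$, if $A_0$ is large. Hence the solutions are $\eps$-separated.
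\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coll}(a)]
Let $D_n\geq(1+\delta)\mu^{-1}\log s_n$ for $n\geq n_0$. Define $w$ by replacing the terms of $W$ with $n<n_0$ by $1$. Then $w-W\to0$ uniformly as $t\to\infty$, and $\zeta_n-\zeta_{n+1}\geq D_n$.

In \eqref{res}, terms with $s_n\leq t/2$ occur only for $t\geq2s_{n_0}$, and they contribute at most $Ce^{-\mu ct/2}$. The remaining $\zeta_n$ are separated by at least $(1+\delta)\mu^{-1}\log\max\{t/2,s_{n_0}\}$. Therefore
\[
|\calN[w]|\leq C(t+s_{n_0})^{-1-\delta}\qquad(t\geq-1).
\]
Lemma~\ref{l:FM} applies with $q=C'(t+s_{n_0})^{-1-\delta}$ and $\vartheta=B\int_0^tq$. Both are uniformly small for large $n_0$, so the solution with $u(\cdot,0)=w(\cdot,0)$ has the required property.
\end{proof}

\section{General initial data}\label{s:general}

For the upper bound we fix $\delta\in(0,\frac18)$ and use the scales
\[
R=T^{1-\delta},\qquad \ell=\lfloor T^{\delta/2}\rfloor,\qquad D^*=\frac{1-2\delta}{\mu}\log T,\qquad D_*=\frac{\log T}{\sqrt{\log\log T}} .
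\]
All statements are for large $T$, uniformly in $u\in\calS$.

\subsection{Qualitative aspects: emergence of positions}

A general solution may linger near unstable patterns for a long time. This cannot happen at levels that have to enter $[-2R,2R]$ from far away. At such levels, every excitation that has begun is completed in bounded time.

\begin{proposition}\label{p:ign}
There is $C_1\geq K+1$ with the following property. For each $\eta\in(0,\frac12)$ there is $C_\eta$ such that, for integers $j\geq C_1R$, $|x|\leq2R$ and $t\leq3T$,
\begin{equation}\label{ign}
u(x,t)>j+\eta\quad\Longrightarrow\quad u(x',t')\geq j+1-\eta\ \text{ whenever }\ t'\geq t+C_\eta(1+|x'-x|).
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{a:ign}.
\end{proof}

Monotonicity in time now follows by sliding, as for transition fronts in \cite{BH}.

\begin{proposition}\label{p:mono}
For each $\eta>0$ there is $\kappa_\eta>0$ such that the following holds at all points with $|x|\leq R$, $t\leq2T$ and $u\geq2C_1R$. We have $u_t\geq-\eta$, and $u_t\geq\kappa_\eta$ if $\|u\|\geq\eta$.
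\end{proposition}

\begin{proof}
At such points $t\geq\kappa R$. As $T\to\infty$, translates of solutions about them accumulate, modulo $\Z$, in the set $\mathcal E$ of entire solutions that obey our derivative bounds and satisfy \eqref{ign} for all $j,x,t,\eta$. This set is translation invariant and compact modulo $\Z$. It therefore suffices to show that each $u\in\mathcal E$ has $u_t\geq0$, with strict inequality where $u\notin\Z$.

Put $w_\tau=u(\cdot,\cdot+\tau)-u$. Suppose that, wherever $w_\tau<0$, the two values of $u$ lie within $2\eta_0$ of the same integer. Then the negative part of $w_\tau$ is a bounded entire subsolution of $w_t=w_{xx}-2\omega w$, so $w_\tau\geq0$. By \eqref{ign} with $\eta=\eta_0$, this criterion applies to all $\tau\geq C_{\eta_0}$.

Let $\tau_*\geq0$ be minimal such that $w_\tau\geq0$ for all $\tau\geq\tau_*$ and all $u\in\mathcal E$. Assume $\tau_*>0$. If $w_{\tau_*}$ vanished at a point with $u\notin\Z$, then $u$ would be $\tau_*$-periodic in the past by the strong maximum principle. This contradicts \eqref{ign}. By compactness, $w_{\tau_*}\geq\kappa$ where $\|u\|\geq\eta_0$. The criterion then applies to $\tau$ slightly below $\tau_*$, which is impossible.

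Thus $u_t\geq0$. A zero of $u_t$ with $u\notin\Z$ is excluded by the same use of the strong maximum principle.
\end{proof}

Let $T_0$ be the first integer time with $u(0,T_0)\geq C_0R$ or $T_0\geq T$. In the rest of this section we assume $T_0<T$. By \eqref{ign} and the derivative bounds, we can fix $C_0$ so large that $T_0\geq2R$ and
\[
u\geq2C_1R+2\quad\text{on }[-R,R]\times[T_0-R,2T].
\]

\begin{lemma}\label{l:stab}
There are $A\geq1$ and $0<\eta<\min\{\eta_0,\eps\}/4$ with the following property. Let $T_0\leq t_0\leq T$, and let $\tilde u\in\calS$ satisfy $\|u-\tilde u\|\leq3\eta$ on $[-A\ell,A\ell]$ at time $t_0$. Then $\|u-\tilde u\|\leq\eps$ on $[-L,L]\times[t_0,t_0+2\ell]$.
\end{lemma}

\begin{proof}
After adding an integer to $\tilde u$ we have $|u-\tilde u|\leq3\eta$ on the interval. By Proposition~\ref{p:mono}, Lemma~\ref{l:FM} applies to $w=u$ with $q=3\eta e^{-\omega(t-t_0)}$ and $\vartheta=B\int_{t_0}^tq$, and $B$ is independent of $\eta$. Now \eqref{speed} gives $|u-\tilde u|\leq C\eta+C\ell e^{C\ell-A\ell}$ in the window. Choose $A$ large and $\eta$ small.
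\end{proof}

From now on $A$ and $\eta$ are fixed. For $j\geq2C_1R$ and $t\leq2T$ let
\[
I_j(t)=\{x\in[-R,R]:u(x,t)<j+\eta\}.
\]
If this set is not empty, we call $a_j(t)=\inf I_j(t)$ the \emph{kink position} and $b_j(t)=\sup I_j(t)$ the \emph{antikink position} of level $j$.

\begin{proposition}\label{p:pos}
The set $I_j(t)$ is an interval that shrinks in time. While it is not empty, its endpoints move by at most $C$ in each unit of time. The set $\{|x|\leq R: j+\eta\leq u(x,t)\leq j+1-\eta\}$ lies within distance $C$ of two points, which may be taken as $a_j(t),b_j(t)$ if $I_j(t)\neq\emptyset$. In that case
\begin{equation}\label{behind}
u(x,t)>j+1-\eta\qquad\text{for }-R\leq x\leq a_j(t)-C .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{p:mono}, $u(x,\cdot)$ crosses $j+\eta$ only upwards, so $I_j$ shrinks. If $x_1<x_2$ lie in $I_j(t)$, then $u<j+\eta$ on the parabolic boundary of $[x_1,x_2]\times[0,t]$. Since $j+\eta$ is a strict supersolution, $[x_1,x_2]\subset I_j(t)$.

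We compare $u$, by means of \eqref{speed}, with the decreasing spatially constant solution that starts at $j+\eta$. For each $\tau>0$ this gives $C_\tau$ such that $[x-C_\tau,x+C_\tau]\subset I_j(t)$ implies $x\in I_j(t+\tau)$. The bound on the motion follows.

Finally, let $j+\eta\leq u(x,t)\leq j+1-\eta$. By \eqref{ign} with $\eta/2$ we have $x\in I_j(t-C)\setminus I_j(t)$. So $x$ has bounded distance from an endpoint of $I_j(t-C)$, which gives the remaining claims.
\end{proof}

\subsection{Quantitative aspects: large distances}

Let $D_*/2\leq D\leq D^*$ and $T_0\leq t\leq2T$. We say that kink $j$ has a \emph{gap} $D$ at time $t$ if
\[
I_{j-1}(t)\neq\emptyset,\qquad |a_j(t)|\leq A\ell,\qquad a_{j-1}(t)-a_j(t)\geq D.
\]
Gaps of antikinks are defined by reflection. Note that $e^{\mu D}=o(R)$. We first show that a gap has been travelling with speed $c$ for a long time, whatever lies ahead of or behind it.

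\begin{lemma}\label{l:ball}
There are $C_2,\kappa_2>0$ such that, if kink $j$ has a gap $D$ at time $t_2$, then for $t_2-\kappa_2e^{\mu D}\leq t\leq t_2$
\[
a_j(t)\leq a_j(t_2)-c(t_2-t)+C_2,\qquad a_{j-1}(t)\geq a_j(t_2)-c(t_2-t)+D-C_2 .
\]
\end{lemma}

\begin{proof}
Subtract $j$ from $u$ and use the coordinate $z=x-a_j(t_2)+c(t_2-t)$. Let $Z(t)$ and $Z^+(t)$ be the $z$-coordinates of $a_j(t)$ and $a_{j-1}(t)$. We must show $Z\leq C_2$ and $Z^+\geq D-C_2$.

Let $C_3$ bound both their change in unit time and the constant in \eqref{behind}, and let $\|\varphi(\pm C_3)\|\leq\eta$. By backward induction in unit time steps, it suffices to prove the claim at a time $t_1$ under the assumption
\[
Z\leq C_2+C_3,\qquad Z^+\geq D-C_2-C_3\qquad\text{on }[t_1,t_2].
\]
For numbers $z_1<z_2$ and $x_b$ chosen below, put $r=Ce^{-\mu(z_2-z_1)}$ and
\begin{align*}
\Phi(z)&=\varphi(z-z_1)+\varphi(z-z_2)-1,\\
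q&=2\eta e^{-\omega(t-t_1)}+r+\eta e^{-\sqrt\omega|x-x_b|},\\
\vartheta'&=B\big(2\eta e^{-\omega(t-t_1)}+r+\eta e^{-\sqrt\omega\,c(t_2-t)}\big),\qquad\vartheta(t_1)=0 .
\end{align*}
In both cases below $z_2-z_1=D-2C_2$. Thus $q\leq4\eta$, and $r(t_2-t_1)\leq1$ if $\kappa_2$ is small in terms of $C_2$. Hence $c\vartheta\leq C_4$ with $C_4$ independent of $C_2$, and we take $C_2=3C_3+C_4$.

By Lemmas~\ref{l:FM} and~\ref{l:sum}, $\Phi(z\mp c\vartheta)\pm q$ are a super- and a subsolution on either side of $x_b$, provided that
\begin{equation}\label{far}
|x-x_b|\geq c(t_2-t)\quad\text{wherever }\|\Phi(z\mp c\vartheta)\|\geq\eta_0 .
\end{equation}

\emph{Suppose $Z(t_1)>C_2$.} Take $z_1=C_2-2C_3$, $z_2=D-C_2-2C_3$ and $x_b=-R$. Then \eqref{far} holds since $e^{\mu D}=o(R)$. On the domain $x\geq-R$, $z\leq z_2$ we have $u>-\eta$ by \eqref{behind}. Also $u>1-\eta$ at $x=-R$, and at time $t_1$ for $z\leq z_1+C_3$. Since $\Phi\leq\eta$ for $z\geq z_1+C_3$ and $\Phi(z_2)\leq\eta-\frac12$, the subsolution lies below $u$ on the parabolic boundary. At $t=t_2$, $z=0$ we obtain $\eta=u\geq\Phi(C_4)-4\eta\geq1-6\eta$, which is false.

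\emph{Suppose $Z^+(t_1)<D-C_2$.} Take $z_1=C_2+C_3$, $z_2=D-C_2+C_3$ and $x_b\in I_{j-1}(t_2)$. The points in \eqref{far} have $z\leq D$, while $x_b$ has $z\geq D+c(t_2-t)$, so \eqref{far} holds. On the domain $z\geq z_1$, $x\leq x_b$ we have $u\leq\eta$. Also $u<-1+\eta$ at $x=x_b$, and at time $t_1$ for $z\geq z_2-C_3$. Since $\Phi\geq-\eta$ for $z\leq z_2-C_3$ and $\Phi(z_1)\geq\frac12-\eta$, the supersolution lies above $u$ on the parabolic boundary. At $t=t_2$, $z=D-C_3$ we obtain $-\eta<u\leq\Phi(z_2+C_3)+4\eta\leq-1+6\eta$, which is again false.
\end{proof}

A kink that has moved with speed $c$ for a long time has outrun any dense train behind it. This gives a one-sided bound on distances, in the spirit of Oleinik's inequality for conservation laws.

\begin{proposition}\label{p:one}
If kink $j$ has a gap $D$ at time $t_2$, then for all $m\geq1$
\[
a_j(t_2)-a_{j+m}(t_2)\geq m\big(D-\mu^{-1}\log(mD)-C\big).
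\]
\end{proposition}

\begin{proof}
Put $d=D-\mu^{-1}\log(C'mD)$ with $C'$ large. We may assume $d\geq1$, and choose $s$ with $d(s)=d$. We construct a wave of speed $s$ that follows the train $P=P_s$ for $m$ kinks and then becomes steeper than $u$.

Let $p>P$ be the solution of \eqref{ode} for which $\Delta=(p^2-P^2)/2$ equals $\min P^2$ at $v=m+\eta$. In terms of the distance $y$ along the wave, $dy=dv/p$, we have
\[
\frac{d\Delta}{dy}=\frac{2sp}{p+P}\,\Delta\geq s\Delta .
\]
By Lemma~\ref{l:train}, $p$ exceeds $K$ within distance $Cd$ of the level $m+\eta$. Below that level,
\[
0\leq md-\int_\eta^{m+\eta}\frac{dv}p=\int\Big(\frac pP-1\Big)dy\leq\int\frac{\Delta}{P^2}\,dy\leq\frac1s .
\]
We obtain a decreasing profile $\psi$ on $[-\lambda,0]$ with $\lambda\leq Cmd$, $\psi(0)=\eta$ and $\psi'(-\lambda)<-K$. It takes the value $m+\eta$ to the left of $-md+C$. For large $C'$, Lemma~\ref{l:train} gives
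\begin{equation}\label{lag}
(c-s)\kappa_2e^{\mu D}\geq\kappa C'mD\geq\lambda .
\end{equation}

We compare $u-j$ with $\psi(x-\xi(t))$ on $[\xi(t)-\lambda,\xi(t)]$ for $t_1:=t_2-\kappa_2e^{\mu D}\leq t\leq t_2$, where
\[
\xi(t)=a_j(t_2)+C_2+1-s(t_2-t).
\]
By Lemma~\ref{l:ball}, $\xi(t)\in I_j(t)$. By \eqref{lag}, the whole interval lies in $I_j(t_1)$ at time $t_1$. So $u-j<\eta\leq\psi$ initially and at the right end. At the left end $(\psi-u)_x<0$, so the difference cannot have a minimum there. The maximum principle gives $u-j\leq\psi$ at time $t_2$, and hence $a_{j+m}(t_2)\leq\xi(t_2)-md+C$.
\end{proof}

\subsection{Quantitative aspects: small distances}

At small distances we compare the slope of $u$ with that of the wave trains. Choose $\overline s$ with $d(\overline s)=D_*$. Since $P_s$ decreases in $s$, we can define the \emph{local wave train speed} $\sigma(x,t)\in(\underline s,\overline s]$ by
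\[
P_\sigma(u)=\max\{|u_x|,P_{\overline s}(u)\}.
\]
It is locally Lipschitz for $t>0$. For $s\in[\underline s,\overline s]$ we also use the phase
\[
y^s(x,t)=\int_0^{u(x,t)}\frac{dv}{P_s(v)} .
\]
By Lemma~\ref{l:train}, the quantities $P_s^{\pm1}$ and $G_s^{\pm1}$ are bounded by $e^{CD_*}=T^{o(1)}$ in this range.

The next result is modelled on Kruzhkov entropies adapted to a family of steady states, cf.\ \cite{AP,Dal}. It requires no sign of $u_x$, and so it holds across collisions.

\begin{proposition}\label{p:diss}
Each interval $[t_0,t_0+\ell]$ with $t_0\geq1$ contains a time $t_*$ with
\[
\int_{-A\ell}^{A\ell}\sigma_x(x,t_*)^2\,dx\leq T^{o(1)} .
\]
\end{proposition}

\begin{proof}
Equations \eqref{pde} and \eqref{ode} give
\begin{equation}\label{phase}
y^s_t-s=y^s_{xx}+P_s'(u)\big((y^s_x)^2-1\big).
\end{equation}
Define the locally Lipschitz functions
\[
H=\int_\sigma^{\overline s}\big(|y^s_x|-1\big)\,ds,\qquad J=\operatorname{sgn}(u_x)\int_\sigma^{\overline s}\big(y^s_t-s\big)\,ds .
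\]
In the open set $\{\sigma<\overline s\}$ we have $u_x\neq0$, and $|y^s_x|=1$ at $s=\sigma$. Differentiating this identity in $x$ gives $\operatorname{sgn}(u_x)\,y^s_{xx}|_{s=\sigma}=-G_\sigma(u)\sigma_x$. Together with \eqref{phase},
\begin{equation}\label{diss}
H_t-J_x=\operatorname{sgn}(u_x)\,\sigma_x\,(y^s_t-s)\big|_{s=\sigma}=-G_\sigma(u)\,\sigma_x^2 .
\end{equation}
Outside this set $H=J=0$ and $\sigma=\overline s$, so $H_t-J_x=-G_\sigma(u)\sigma_x^2$ holds almost everywhere. We integrate over $[-A\ell,A\ell]\times[t_0,t_0+\ell]$. Since $|H|$, $|J|$ and $1/G_\sigma$ are at most $T^{o(1)}$, we get $\iint\sigma_x^2\leq T^{o(1)}\ell$.
\end{proof}

\section{Complexity of general solutions}\label{s:count}

We assign a code to each $u\in\calS$ such that solutions with equal codes satisfy $\|u-\tilde u\|\leq\eps$ on $[-L,L]\times[0,T]$. The \emph{cost} of a part of the code is the logarithm of its number of possible values. Then $\log N(T)$ is at most the total cost. By equicontinuity, describing $u$ modulo $\Z$ to fixed accuracy on a given set of bounded diameter costs $O(1)$.

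We record $T_0$ and cover $[T_0,T]$ by consecutive \emph{blocks} of length $\ell$. A block is \emph{left sparse} if some kink has a gap $D^*$ at some time in it. It is \emph{right sparse} if some antikink does, and \emph{dense} if it is neither.

\subsection{The initial phase}

Up to time $T_0$ we use the localised energy method of Gallay and Slijep\v{c}evi\'c \cite{GS}.

\begin{lemma}\label{l:init}
Describing $u$ on $[-L,L]\times[0,T_0]$ costs $O(T\ell^{-1/2}\log T)$.
\end{lemma}

\begin{proof}
Let $E(t)=\int e^{-|x|/\ell}(\frac12u_x^2-F(u))\,dx$. Integration by parts and Young's inequality give
\[
E'\leq-\frac12\int e^{-|x|/\ell}u_t^2\,dx+\frac{K^2}\ell .
\]
We have $E(1)\leq C\ell^2$. Also $E(T_0)\geq-C\ell R$, because $u(x,T_0)\leq C_0R+C+K|x|$. Hence $\int_1^{T_0}\int_{-L-1}^{L+1}u_t^2\leq CT/\ell$, and the curve $t\mapsto u(\cdot,t)$, $1\leq t\leq T_0$, has length $O(T\ell^{-1/2})$ in $L^2(-L-1,L+1)$.

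For Lipschitz functions, closeness in $L^2$ implies uniform closeness. So we can cut $[0,T_0]$ at integer times into $O(T\ell^{-1/2})$ pieces, each of which has unit length or is such that $u$ changes by less than $\eta$ in the window. Each piece costs $O(\log T)$.
\end{proof}

\subsection{Dense blocks}

\begin{lemma}\label{l:dense}
Describing $u$ on $[-L,L]$ during a block that follows a dense block costs $o(\ell\log\log T/\log T)$.
\end{lemma}

\begin{proof}
Take $t_*$ in the dense block as in Proposition~\ref{p:diss}, and record it to accuracy $\eta/C$. By Lemma~\ref{l:stab} it suffices to describe $u(\cdot,t_*)$ on $[-A\ell,A\ell]$ to accuracy $2\eta$.

Divide this interval into cells of length $\lambda\sim\ell^{1/10}$. A cost of $O(\log T)$ per cell is negligible. At most $T^{o(1)}\ell^{1/2}$ cells have $\int\sigma_x^2>\ell^{-1/2}$. Each of these costs $O(\lambda)$, which is also negligible in total. On every other cell $\sigma$ varies by $O(\ell^{-1/5})$, and there are two cases.

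\emph{Case 1: $\sigma<\overline s$ throughout the cell.} Then $u_x$ has one sign. Choose $s$ in a grid of mesh $\ell^{-1/5}$ with $|s-\sigma|\leq C\ell^{-1/5}$. We have
\[
|y^s_x|=P_\sigma(u)/P_s(u)=1+O(T^{o(1)}\ell^{-1/5}),
\]
so $y^s=y_0\pm x+o(1)$ on the cell. Since $P_s\leq C$, it suffices to record $s$, the sign, and $y_0$ modulo $d(s)$ to fixed accuracy. This costs $O(\log T)$.

\emph{Case 2: $\sigma=\overline s$ somewhere in the cell.} Then $|y^{\overline s}_x|\leq P_\sigma(u)/P_{\overline s}(u)\leq2$ on the cell. The distances $d_j=a_{j-1}-a_j$ between kinks in the cell are therefore at least $D_*/2$. So there are at most $n=\lceil C\lambda/D_*\rceil$ kinks. Since the block is dense, $d_j<D^*$. Proposition~\ref{p:one} with $m=1$ and $D=d_j$ gives
\[
d_{j+1}\geq d_j-C\log D^* .
\]
Thus the second differences of the integers $-\lfloor a_j\rfloor$ are at least $-C\log D^*$, and their sum is at most $D^*+2\leq n$. After a shift they form at most $n$ non-negative integers with sum $O(n\log D^*)$, for which there are at most $(C\log D^*)^n$ possibilities. So all $\lfloor a_j\rfloor$ in the cell together cost $O(n\log\log D^*+\log T)$. The same holds for the antikinks.

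At most one $j$ with $I_j(t_*)=\emptyset$ has $u<j+1$ somewhere in $[-R,R]$. By Proposition~\ref{p:pos}, we therefore have $\|u\|<\eta$ on the cell except within distance $C$ of the recorded positions, the ends of the cell, and two further points. Describing $u$ near all these points costs $O(n+\log T)$.

Summing over the cells, the main contribution is
\[
O\Big(\frac{\ell\log\log D^*}{D_*}\Big)=O\Big(\frac{\ell\sqrt{\log\log T}\,\log\log\log T}{\log T}\Big),
\]
which proves the lemma.
\end{proof}

\subsection{Sparse blocks}

A \emph{run} is a sequence of at most $\ell$ consecutive blocks whose first and last blocks are both left sparse or both right sparse. Put $D'=(1-4\delta)\mu^{-1}\log T$.

\begin{lemma}\label{l:run}
Describing $u$ on $[-L,L]$ during a run of duration $S$ and the block after it costs at most $(cS/D'+C\ell)(\log\log T+C)$.
\end{lemma}

\begin{proof}
By symmetry, let kinks $j_1,j_2$ have a gap $D^*$ at times $t_1\leq t_2$ in the first and last block. Put $m=j_2-1-j_1$. The derivative bounds give $m\leq C\ell^2$. Since $t_2-t_1\leq\ell^2\leq\kappa_2e^{\mu D^*}$, Lemma~\ref{l:ball} yields $a_{j_2-1}(t_1)\geq-A\ell-cS$. If $m\geq1$, Proposition~\ref{p:one} at time $t_1$ gives
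\[
mD'\leq a_{j_1}(t_1)-a_{j_2-1}(t_1)\leq cS+2A\ell .
\]

The values $j+\eta$ are crossed only upwards. So during the period considered, the values of $u$ in the window lie in $[j_1-C\ell,j_2+C\ell]$. They meet at most $n=\lceil cS/D'+C\ell\rceil$ levels.

By \eqref{ign}, the times at which $j+\eta\leq u\leq j+1-\eta$ somewhere in the window form a set of bounded diameter for each $j$. At all other times $\|u\|<\eta$ in the window. It thus suffices to record at most $n$ integer times in an interval of length at most $CnD'$, and to describe $u$ near each of them. Since $\sum_{k\leq n}\binom Mk\leq(eM/n)^n$ for $M\geq n$, this costs at most $n(\log D'+C)$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
Collect the blocks into consecutive groups of $\ell$, the last possibly shorter. In each group take the run from the first to the last left sparse block, if there is one. In each of the at most two remaining parts, take the run from the first to the last right sparse block. These $O(T/\ell^2)$ disjoint runs cover all sparse blocks, and recording them costs $O(T\ell^{-2}\log T)$.

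The first block costs $O(\ell)$. Every other block belongs to a run, follows a run, or follows a dense block. Lemmas~\ref{l:init}--\ref{l:run} give
\[
\log N(T)\leq\Big(\frac{cT}{D'}+\frac{CT}\ell\Big)(\log\log T+C)+o\Big(\frac{T\log\log T}{\log T}\Big)
=\Big(\frac{c\mu}{1-4\delta}+o(1)\Big)\frac{T\log\log T}{\log T}.
\]
Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coll}(b)]
By countable subadditivity, it suffices to exclude solutions with a given integer Lipschitz bound $K_0$ that follow $W$ from a given integer time $t_0$ on. Take a maximal $\frac1{10}$-separated subset of $\calS(K_0)$ for $L=0$ and time $T$. If such a solution exists, then some element $\tilde u$ of this subset satisfies $\|\tilde u(0,t)-W(0,t)\|\leq\frac15$ on $[t_0,T]$.

For fixed $\tilde u$ the set $Z=\{t:\|\tilde u(0,t)\|\geq\frac14\}$ is not random. On the above event, each point of $Z\cap[t_0,T]$ lies within $C$ of some $s_n$. Conversely, each $s_n\leq T-C$ with $n\geq n_0$ lies within $C$ of $Z$. So $s_{n+1}$ lies within $C$ of the first point of $Z$ after $s_n+2C$. Given $s_1,\dots,s_n$, this has probability $O(1/\log n)$.

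The argument applies to all $n_0\leq n\leq(1-o(1))cT/(\gamma'\log T)$. The probability in question is therefore at most
\[
N(T)\exp\Big(-\Big(\frac c{\gamma'}-o(1)\Big)\frac{T\log\log T}{\log T}\Big).
\]
By Theorem~\ref{t:main} this tends to $0$, because $1/\gamma'>\mu$.
\end{proof}

\section{Discussion}\label{s:disc}

Over a time $T$, the $\theta$-equation has the complexity of an automaton whose refractory period is $(c\mu)^{-1}\log T$. Distances above the corresponding length can be prescribed freely. Distances below it are constrained by Proposition~\ref{p:one} and by the identity \eqref{diss}, and they do not contribute at leading order.

In the GHCA, the collision positions double the entropy of one-directional pulse trains as the window widens \cite{KRU}. No such factor appears in Theorem~\ref{t:main}. In a fixed window, a collision position has boundedly many distinguishable values, while its time has about $\log T$. We expect the constant $2c\mu$ for windows of width $\log T$, but we have not proved this. Our methods rely on the comparison principle and do not apply to excitable systems such as the FitzHugh-Nagumo equations.

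\appendix
\section{Proof of Proposition~\ref{p:ign}}\label{a:ign}

Let $\beta\in(\alpha,1)$ satisfy $F(\beta)=0$, and fix $\alpha<\alpha_1<\alpha_2<\beta$. A \emph{cap} of speed $s$ is a solution of $\psi''+s\psi'+f(\psi)=0$ on a compact interval, with $\psi'>K$ at the left end and $\psi'<-K$ at the right end.

For $0<E<F(1)$, the even solution $\psi_E$ of $\frac12\psi'^2+F(\psi)=E$ with maximum in $(\beta,1)$ tends to $-\infty$ on both sides. Cut off at a level $-M_0$ with $-2F(-M_0)>K^2$, it is a cap of speed $0$. Its length is at most $C(1+|\log E|)$ if $E$ stays away from $F(1)$. As $E\to F(1)$ it converges to $1$ locally uniformly.

Part (ii) of the next lemma is an elementary case of the zero number principle \cite{Ang}.

\begin{lemma}\label{l:cap}
(i) A cap that lies below $u$ at some time stays below $u$ when moved with its speed.

(ii) If a cap $\psi$ of speed $0$ lies strictly above $u(\cdot,0)$, then $\{x:u(x,t)<\psi(x)\}$ is an interval for every $t$.
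\end{lemma}

\begin{proof}
The difference $w=u-\psi$ solves a linear parabolic equation and has positive outward derivative at both ends. So it has no spatial minimum there, and (i) follows from the maximum principle.

For the same reason, each component of $\{w<0\}$ in the rectangle up to time $t$ meets the initial segment. In (ii) this set is therefore connected. Any two of its points at time $t$ are joined by a path in it, and the maximum principle in the enclosed region gives $w<0$ between them.
\end{proof}

\begin{lemma}\label{l:spread}
There is $\Lambda$ with the following property. If $u(\cdot,t_0)\geq\alpha_1$ on an interval of length $\Lambda$ that contains $x_0$, then for each $\eta>0$ we have $u(x,t)\geq1-\eta$ for $t\geq t_0+C_\eta(1+|x-x_0|)$.
\end{lemma}

\begin{proof}
Perturbing $\psi_{F(1)/2}$ gives caps of all speeds $|s|\leq s_*$ on a common interval, with a common central value $m\in(\beta,1)$ and values below $(1+m)/2$. We compare $u$, by \eqref{speed}, with the spatially constant solution that starts at $\alpha_1$. For large $\Lambda$, all these caps lie below $u$ at time $t_0+C$ when centred at the midpoint $\bar x$ of the interval.

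By Lemma~\ref{l:cap}(i), $u\geq m$ for $|x-\bar x|\leq s_*(t-t_0-C)$. A second use of \eqref{speed}, with the spatially constant solution that starts at $m$, gives the claim.
\end{proof}

Now subtract $j\geq C_1R$ from $u$. We take $C_1$ so large that $u(\cdot,0)<-M_0$ on $[-CR,CR]$, an interval that contains all caps used below. Let $\tau(x)\in(0,\infty]$ be the first time at which $u(x,\cdot)=\alpha_2$.

For small $\rho>0$, the steady state with minimum $\rho$ rises to $\alpha_2$ within a distance that depends continuously on $\rho$ and is comparable to $|\log\rho|$. So for each large $\lambda$ there is a symmetric steady state $V$ on $[0,\lambda]$ with $V(0)=V(\lambda)=\alpha_2$, with $V<\alpha_2$ inside, and with
\[
e^{-C\lambda}\leq\rho:=V(\lambda/2)\leq e^{-\kappa\lambda}.
\]
On $[0,\lambda/2]$ it decreases, and $V'\leq-\kappa$ where $V\geq\eta_0$. For $[a,a+\lambda]\subset[-4R,4R]$, comparison gives
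\begin{equation}\label{cup}
u(x,t)\leq V(x-a)\qquad\text{for }a\leq x\leq a+\lambda,\quad t\leq\min\{\tau(a),\tau(a+\lambda)\}.
\end{equation}
In particular $\tau(x)\geq\min\{\tau(a),\tau(a+\lambda)\}$ on this interval.

Put $h=(\alpha_2-\alpha_1)/K$. The key step is that the level $\alpha_2$ leaves a permanent trace unless it advances exponentially slowly.

\begin{lemma}\label{l:trace}
Let $\lambda$ be large and $[a,a+\lambda+h]\subset[-4R,4R]$. Suppose that $\tau(a+h)$ is finite and
\[
\tau(a)\leq\tau(a+h)\leq\min\{\tau(a+\lambda),\ \tau(a+\lambda+h),\ \tau(a)+\rho^{-1/2}\}.
\]
Then $u\geq\alpha_1$ on $[a,a+h]$ for $t\geq\tau(a+h)+C$, with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Put $q=C'\rho\lambda$ and $\xi(t)=a+C''q\,(t-\tau(a))$. For $\tau(a)\leq t\leq\tau(a+h)$ and $0\leq(1+\rho)(x-\xi)\leq\lambda/2$ define
\[
\bar u=V\big((1+\rho)(x-\xi(t))\big)+q .
\]
Then
\[
\calN[\bar u]=C''q(1+\rho)|V'|+(2\rho+\rho^2)f(V)-\big(f(V+q)-f(V)\big).
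\]
This is positive if $C'$ and $C''$ are large: the last term dominates where $V\leq\eta_0$, and the first dominates elsewhere. For large $\lambda$ we have $\xi\leq a+h/2$ throughout.

By \eqref{cup} and the choice of $q$, we have $u<\bar u$ initially. By \eqref{cup} with $a+h$ in place of $a$, we have $u\leq C\rho<q$ at the right end. At the final time, however, $\bar u(a+h)\leq V(h/2)+q<\alpha_2=u(a+h)$. So there is a first contact at some time $t_*\leq\tau(a+h)$, and it occurs at the left end $x_*=\xi(t_*)$. There $u=\alpha_2+q$ and $u_x\leq(1+\rho)V'(0)<0$. Since $F(\rho)=O(\rho^2)$,
\[
E_*:=\tfrac12u_x^2+F(u)\geq F(\rho)+\rho V'(0)^2\geq\kappa\rho .
\]
Fix $E_1\in(0,F(1))$ such that $\psi_{E_1}\geq\beta$ on an interval of length $\Lambda$.

\emph{Case $E_*\leq E_1$.} A translate $\psi$ of $\psi_{E_*}$ is tangent to $u(\cdot,t_*)$ at $x_*$. Its length is $O(\lambda)=O(R)$, so Lemma~\ref{l:cap}(ii) applies to it and to nearby caps. Suppose $u(x',t_*)<\psi(x')$ for some $x'$. Keep $\psi(x_*)$ fixed and change $\psi'(x_*)$ slightly, so that $u<\psi$ also holds just beside $x_*$ on the side opposite to $x'$. This contradicts Lemma~\ref{l:cap}(ii). Hence $u(\cdot,t_*)\geq\psi$, and Lemma~\ref{l:cap}(i) gives $u(x_*,t)\geq\alpha_2$ for all $t\geq t_*$.

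\emph{Case $E_*>E_1$.} Let $\psi$ be the translate of $\psi_{E_1}$ whose decreasing branch meets $u(\cdot,t_*)$ at $x_*$. Then $u<\psi$ just to the right of $x_*$, so $u\geq\psi$ to the left by Lemma~\ref{l:cap}(ii). Thus $u(\cdot,t_*)\geq\alpha_2$ on $[x_*-\Lambda,x_*]$, and Lemma~\ref{l:spread} gives $u(x_*,t)\geq\alpha_2$ for $t\geq t_*+C$.

In both cases the claim follows from $|u_x|\leq K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ign}]
Let $u(x,t)>\eta$. We apply \eqref{cup} on an interval centred at $x$ for which $\rho<\eta$. This gives $x_0$ with $|x_0-x|\leq C_\eta$ and $\tau(x_0)\leq t\leq3T$.

Let $x^*$ maximise $\tau$ on the grid $(x_0+h\Z)\cap[-4R,4R]$. By reflection we may assume $x^*\geq x_0$. Let $\lambda_0$ be a large multiple of $h$, and put $x_1=\min\{x_0,x^*-2\lambda_0\}$. By \eqref{cup} with right endpoint $x^*$, the function $\tau$ is non-decreasing on the grid up to $x_1+\lambda_0$, and $\tau(x_1)\leq\tau(x_0)$.

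We claim that Lemma~\ref{l:trace} applies to each grid point $a\leq x_1-h$, with $\lambda=x_1+\lambda_0-h-a\geq\lambda_0$. Only the condition $\tau(a+h)\leq\tau(a)+\rho^{-1/2}$ needs proof. For $a\leq-3R$ it holds because $\rho^{-1/2}\geq e^{\kappa R}>3T$. For larger $a$ we use induction. The preceding grid points give $u\geq\alpha_1$ on $[a-\Lambda,a]$ at time $\tau(a)+C$. Lemma~\ref{l:spread} then gives $\tau(a+h)\leq\tau(a)+C$, with $C$ independent of $\lambda_0$. This suffices when $\lambda_0$ is large.

Consequently $u\geq\alpha_1$ on $[x_1-\Lambda,x_1]$ at time $t+C$. Since $|x_1-x|\leq C_\eta+2\lambda_0$, Lemma~\ref{l:spread} yields \eqref{ign}.
\end{proof}

\section{Proof of Lemma~\ref{l:train}}\label{a:train}

Let $P_c$ be the slope function of the kink, extended periodically, so that $P_c(v)\geq\kappa\|v\|$. For $s<c$ the separatrix leaving $v=1$ stays above $P_c$ and passes over the saddle at $v=0$. So the return map $p(1)\mapsto p(0)$ of \eqref{ode} is defined and positive on $[0,\infty)$. It decreases large values, and in the variable $p^2$ its derivative is $\exp(-s\int_0^1dv/p)<1$. It therefore has a unique fixed point, which is hyperbolic and gives $P_s>P_c$. The limits as $s\to0$ and $s\to c$ follow from \eqref{ode} and
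\[
s\int_0^1P_s=F(1)=c\int_0^1P_c .
\]

Use the variable $y$ with $dy=dv/P_s$. Differentiating \eqref{ode} in $s$, we find that $g=P_s^2G_s$ satisfies $dg/dy=sg-P_s^2$. Since $g$ is periodic,
\[
g(y)=\int_0^\infty e^{-sy'}P_s^2(y+y')\,dy'>0 .
\]
In particular $P_s\leq P_{\underline s}\leq C$. Next, $\frac{d}{dy}\log P_s=s-f/P_s$ is bounded, because $|f|\leq CP_c$. As $P_s(\frac12)\geq P_c(\frac12)$, we get $P_s\geq e^{-Cd}$. The formula for $g$ now gives the bounds on $G_s$.

At a maximum of $P_s^2-P_c^2$ we have $sP_s=cP_c$. Hence $P_s^2-P_c^2\leq C(c-s)$ everywhere. Let $U$ be the wave train profile with $U(0)=\frac12$, and put $w=U-\varphi$. Then $w(0)=0$, $|w'(0)|\leq C(c-s)$, and
\[
|w''+cw'+f'(0)w|\leq C(c-s)+C(\varphi+|w|)|w|\qquad(z\geq0).
\]
The characteristic roots on the left are $\mu$ and $-\mu-c$. Variation of constants gives
\[
e^{-\mu z}|w(z)|\leq C(c-s)+C\int_0^z(\varphi+|w|)\,e^{-\mu y}|w|\,dy .
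\]
By Gronwall's lemma, $|w(z)|\leq C(c-s)e^{\mu z}$ as long as $\int_0^z|w|\leq1$. Either this integral reaches $1$ for some $z\leq d$, or the estimate holds at $z=d$, where $|w|\geq\frac12$. In both cases $(c-s)e^{\mu d}\geq\kappa$. \qed

\end{document}
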